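\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\FF{\mathbb{F}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\begin{document}
\title{On ideal membership for general polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochster, Jeffries, KC, and Singh deduced from the strong Lefschetz property that, in characteristic zero or large characteristic, the product of $n+1$ general forms of equal degree in $n$ variables lies in the ideal generated by their squares. We give a short, self-contained proof, which consists of expanding one power series in two ways.
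\end{abstract}
\maketitle

\section{Introduction}

Given elements $f_1,\dots,f_{n+1}$ of a regular ring $R$ of dimension $n$, consider the containment
\begin{equation}
\label{equation:membership}
\tag{$\dagger$}
f_1^k \cdots f_{n+1}^k\ \in\ (f_1^{k+1},\ \dots,\ f_{n+1}^{k+1})R.
\end{equation}
Hochster derived the case $k=n$ from the Brian\c con-Skoda theorem. In~\cite{HJKS}, Hochster, Jeffries, KC, and Singh give examples where no smaller exponent works, and prove that, by contrast, \eqref{equation:membership} holds with $k=1$ for homogeneous general polynomials of degree $d$ in $\FF[x_1,\dots,x_n]$, provided the characteristic of $\FF$ is zero or larger than $2dn-n$; see~\cite[Theorem~2.1]{HJKS}. Our purpose is to simplify the proof of this theorem.

Their argument specializes the $f_i$ to powers of linear forms, and then appeals to the strong Lefschetz property of a monomial complete intersection, along with the symmetry and unimodality of its Hilbert function. The difficulty lies in the Lefschetz property. Stanley~\cite{Stanley} obtained it from the hard Lefschetz theorem, and Watanabe~\cite{Watanabe} from representations of~$\mathfrak{sl}_2$. There are elementary proofs as well: Reid, Roberts, and Roitman~\cite{RRR} establish injectivity by an induction using derivatives, after which surjectivity follows by duality, while Phuong and Tran~\cite{PT} treat quadratic monomials by an induction on block matrices, and reduce to that case by an embedding.

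In Section~\ref{section:general} we keep the specialization from~\cite{HJKS}, and replace all that comes after it by Lemma~\ref{lemma:nilpotent}. The only tools are the geometric series and the multinomial theorem; no induction, duality, or Hilbert function is involved. Section~\ref{section:lefschetz}, which is not needed for the proof, relates the lemma to earlier work and recovers Stanley's theorem from it.

All rings are commutative. A property holds for \emph{general} polynomials if it holds on a nonempty Zariski open subset of the affine space of their coefficients.

\section{Homogeneous general polynomials}
\label{section:general}

The following is \cite[Theorem~2.1]{HJKS}, with a weaker hypothesis on the characteristic:

\begin{theorem}
\label{theorem:general}
Let $n$ and $d$ be positive integers, and let $\FF$ be an infinite field whose characteristic is zero or larger than $\min\{2dn-n,\ dn+d\}$. Then homogeneous general polynomials $f_1,\dots,f_{n+1}$ of degree $d$ in $R\colonequals\FF[x_1,\dots,x_n]$ satisfy
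\[
f_1 \cdots f_{n+1}\ \in\ (f_1^2,\ \dots,\ f_{n+1}^2)R.
\]
\end{theorem}

We use a fact about nilpotent elements whose sum is zero:

\begin{lemma}
\label{lemma:nilpotent}
Let $a_1,\dots,a_m$ be elements of a ring $A$ with $a_1+\dots+a_m=0$, and let $e_i\ge 0$ be integers with $a_i^{e_i+1}=0$. If $N$ is an integer with $2N>e_1+\dots+e_m$, then $N!$ annihilates every monomial of degree $N$ in $a_1,\dots,a_m$.
\end{lemma}

\begin{proof}
In the power series ring $A[[t_1,\dots,t_m]]$, set
\[
P\ \colonequals\ (1-t_1)^{e_1}\cdots(1-t_m)^{e_m}\left(\frac{a_1}{1-t_1}+\dots+\frac{a_m}{1-t_m}\right)^{N}.
\]
Expanding the $N$-th power expresses $P$ as a sum of products
\[
\prod_{i=1}^m a_i^{k_i}(1-t_i)^{e_i-k_i},\quad\text{ where }\quad k_1+\dots+k_m=N.
\]
Such a product is zero if some $k_i$ exceeds $e_i$, and is otherwise a polynomial in $t_1,\dots,t_m$ of degree at most $e_1+\dots+e_m-N<N$. Thus $P$ has no terms of degree $N$.

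On the other hand, the series $\sum a_i/(1-t_i)$ has constant term $\sum a_i=0$ and linear part $\sum a_it_i$, so the degree $N$ part of $P$ is $(\sum a_it_i)^N$. Therefore
\[
(a_1t_1+\dots+a_mt_m)^N\ =\ 0.
\]
Reading off coefficients, $\frac{N!}{k_1!\cdots k_m!}\,a_1^{k_1}\cdots a_m^{k_m}=0$ whenever $k_1+\dots+k_m=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
The product $f_1\cdots f_{n+1}$ has degree $N\colonequals dn+d$, so it is enough that the linear map
\[
{[R]}_{N-2d}^{\oplus(n+1)}\ \to\ {[R]}_N,\qquad (g_1,\dots,g_{n+1})\ \mapsto\ g_1f_1^2+\dots+g_{n+1}f_{n+1}^2,
\]
be surjective. Its matrix has entries that are polynomials in the coefficients of the $f_i$, so surjectivity is an open condition, and we need only one instance of it. Following~\cite{HJKS}, take the $f_i$ to be $x_1^d,\dots,x_n^d,\ell^d$, where $\ell\colonequals x_1+\dots+x_n$. We must show that each monomial of degree $N$ in $x_1,\dots,x_n$ is zero in
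\[
A\ \colonequals\ R/(x_1^{2d},\ \dots,\ x_n^{2d},\ \ell^{2d})R.
\]
If $N>2dn-n$, then each such monomial is divisible by some $x_i^{2d}$. If not, then $N!$ is a unit in~$\FF$ by hypothesis. In this case, apply Lemma~\ref{lemma:nilpotent} to the elements $x_1,\dots,x_n,-\ell$ of $A$, with every $e_i$ equal to $2d-1$; the required inequality is $2d(n+1)>(2d-1)(n+1)$.
\end{proof}

\section{The Lefschetz property, and small characteristic}
\label{section:lefschetz}

The series $P$ has a geometric origin. Since $\sum a_i=0$, the form $(\sum a_iy_i)^N$ vanishes to order at least $N$ at the point $(1,\dots,1)$. Substituting $1/y_i$ for $y_i$ and clearing denominators preserves the order of vanishing, but brings the degree below $N$; one obtains $P$ on setting $y_i=1-t_i$. The substitution is the standard Cremona transformation. Combined with the duality of Emsalem and Iarrobino~\cite{EI}, it is an established tool for studying powers of linear forms, see \cite[Section~2]{MMN}, and the proof of Lemma~\ref{lemma:nilpotent} is a version of that idea that dispenses with the duality.

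What we offer is this proof, rather than the statement of the lemma. For algebras over a field, the statement also follows from the weak Lefschetz property of monomial complete intersections, which holds in characteristic zero by~\cite{Stanley}, and in characteristic $p$ for socle degree at most $2p-2$ by~\cite[Theorem~4.4]{LN}; see \cite{KMRR} for the full classification. In particular, those results yield the wider range of characteristics in Theorem~\ref{theorem:general} as well. Going in the other direction, the lemma quickly gives the theorem of \cite{Stanley} and \cite[Theorem~3.1]{PT} that is quoted in~\cite{HJKS}:

\begin{corollary}
Let $B\colonequals\FF[x_1,\dots,x_n]/(x_1^{e_1+1},\dots,x_n^{e_n+1})$, where $\FF$ is a field of characteristic zero or larger than $s\colonequals e_1+\dots+e_n$, and set $\ell\colonequals x_1+\dots+x_n$. For $0\le j<s/2$, multiplication by $\ell^{s-2j}$ is a bijection ${[B]}_j\to{[B]}_{s-j}$.
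\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:nilpotent} to $x_1,\dots,x_n,-\ell$ in $B/\ell^{s-2j}B$, with $e_{n+1}\colonequals s-2j-1$ and $N\colonequals s-j$, so that $e_1+\dots+e_{n+1}=2N-1$. This shows that the map is surjective. Its source and target have the same rank, as $\mu\mapsto x_1^{e_1}\cdots x_n^{e_n}/\mu$ matches their monomial bases.
\end{proof}

Finally, the factorial in Lemma~\ref{lemma:nilpotent} cannot be omitted, and the specialization used for Theorem~\ref{theorem:general} does require a restriction on the characteristic:

\begin{example}
Take $n=d=3$, so that $N=12$, and let $\FF$ have characteristic five. Since $\ell^5=x_1^5+x_2^5+x_3^5$, one has
\[
(x_1^6,\ x_2^6,\ x_3^6,\ \ell^6)R\ \subseteq\ (x_1^5,\ x_2^5,\ x_3^5)R,
\]
and the ideal on the right does not contain the monomial $(x_1x_2x_3)^4$ of degree $N$.
\end{example}

This example concerns only the specialization; we do not know whether the conclusion of Theorem~\ref{theorem:general} holds in every characteristic.

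\subsection*{AI disclosure}
This note, including its proofs, was produced by a generative AI model.

\end{document}
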